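\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Repp}{\mathsf{Rep\,C}_p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FPdim}{FPdim}
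\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{recipe}[theorem]{Recipe}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hurwitz algebras in the Verlinde categories]{From octonions to all Hurwitz algebras in the Verlinde categories of odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The unital composition algebras in the Verlinde category $\Ver_p$, and in all the higher Verlinde categories $\Ver_{p^n}$, are classified over an algebraically closed field of any odd characteristic $p$. There are finitely many of them, exactly $(n+2)^2$ if $p\geq 11$, and each one is the image of a classical Hurwitz algebra under an explicit symmetric monoidal functor.

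In particular, semisimplification, which is known to produce the composition superalgebras of characteristic $3$, is shown to produce every unital composition algebra in $\Ver_p$. A counterpart of the $1,2,4,8$ theorem for Frobenius--Perron dimensions is deduced.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

In \cite{DES}, Daza-Garc\'{\i}a, Elduque and Sayin defined composition algebras in a symmetric tensor category of characteristic not $2$. They used this notion to explain the composition superalgebras $B(1,2)$ and $B(4,2)$ of characteristic $3$. An automorphism of order $3$ makes the split Cayley algebra an algebra in $\mathsf{Rep\,C}_3$, and the semisimplification of this category is $\Ver_3\simeq\sVec$. Their main result is that suitable automorphisms lead to $B(1,2)$ and $B(4,2)$. These superalgebras go back to Shestakov \cite{Shestakov}, and Elduque and Okubo \cite{EO} proved that, in characteristic not $2$, no other unital composition superalgebra has a nonzero odd part. Semisimplification has been applied in a similar way to Lie algebras \cite{Kannan} and to the Albert algebra \cite{EEK}.

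The category $\Ver_3$ is one member of a large family. For each prime $p$ there is a chain of symmetric tensor categories
\[
\Ver_p\subset\Ver_{p^2}\subset\Ver_{p^3}\subset\cdots,
\]
where $\Ver_p$ is the semisimplification of $\Repp$, and the other terms, constructed in \cite{BEO,Cou}, are not semisimple. Their union is conjectured in \cite{BEO} to receive a symmetric tensor functor from every symmetric tensor category of moderate growth. This holds for Frobenius exact categories \cite{CEO} and, according to the recent preprints \cite{CF,OAI}, for finite categories. These are therefore the basic categories in which to look for a Hurwitz theorem.

\smallskip

Two lines of earlier work bear on this problem. Rost \cite{Rost} and Boos \cite{Boos} showed by tensor calculus that the categorical dimension of a unital composition algebra is $1$, $2$, $4$ or $8$ (see also \cite{Street,Westbury}). In characteristic $p$ this is only a congruence, and it does not bound the size of the algebra. More recently, Elduque and R\'andez-Ib\'a\~nez \cite{ER} extended the definition in \cite{DES} to characteristic $2$, and classified the unital composition algebras in the category $\Ver_4^+$. In odd characteristic, we know of no previous classification in any $\Ver_{p^n}$ other than $\Ver_3$.

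\smallskip

Here the problem will be solved for all odd $p$ and all $n$. The category $\Ver_{p^n}$ contains $n+1$ versions $U_0,\ldots,U_n$ of the symplectic plane: $U_0$ is the ordinary one, and $U_r$ is the generator of $\Ver_{p^r}$ for $r\geq 1$. Our main result (Theorem \ref{th:main}) asserts that the unital composition algebras in $\Ver_{p^n}$ are $\FF$, $\FF\times\FF$,
\[
\cQ_r=U_r\otimes U_r,\qquad
\cO_{r,s}=(U_r\otimes U_r)\oplus(U_r\otimes U_s)\qquad (0\leq r,s\leq n),
\]
and, if $p\geq 7$,
\[
\cP_r=\one\oplus\Sym^6U_r\qquad (1\leq r\leq n).
\]
Each of these objects carries only one such structure, up to isomorphism. For $p^n=3$, the algebras $\cO_{1,0}$ and $\cO_{0,1}$ are $B(1,2)$ and $B(4,2)$. For $n=1$, it follows that the construction in \cite{DES} is exhaustive in every odd characteristic (Corollary \ref{co:ss}).

\smallskip

The plan of the paper is the following. Section \ref{se:ver} recalls the structure of $\Ver_{p^n}$, and bounds the composition factors of an object that is killed by an antisymmetrizer. Section \ref{se:hurwitz} deals with an arbitrary symmetric tensor category. Kuperberg's basis of $G_2$-invariants \cite{Kup} will be used there to prove that the orthogonal complement of the unit is killed by the antisymmetrizer on eight letters, and versions of the Peirce decomposition and of Cayley--Dickson doubling will be given. Section \ref{se:class} contains the classification, and Section \ref{se:cons} its consequences.

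\smallskip

In all that follows, the ground field $\FF$ is algebraically closed of characteristic $p>2$. Characteristic $2$ and forms over smaller fields are not treated. Tensor categories are understood as in \cite{EGNO}. In particular, objects have finite length, $\End(\one)=\FF$, and a tensor product of nonzero morphisms is nonzero. Vector spaces are identified with direct sums of copies of $\one$.

\section{From tilting modules to Verlinde categories}\label{se:ver}

This section collects the facts on $\Ver_{p^n}$ that will be needed, and attaches to its objects a numerical invariant that will take the place of the dimension of a vector space.

\subsection{The categories \texorpdfstring{$\Ver_{p^n}$}{Ver}}

Let $E$ be the natural module for $\SL_2$, with its invariant symplectic form $\omega$. Let $\Tilt$ be the category of tilting modules, that is, of direct summands of sums of tensor powers of $E$. It contains $\Sym^aE$ for $a\leq p-1$.

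For $1\leq r\leq n$, the construction in \cite{BEO} provides a full, linear, symmetric monoidal functor
\[
\Sigma_r:\Tilt\longrightarrow\Ver_{p^r}\subseteq\Ver_{p^n},
\]
which kills precisely the indecomposable modules of highest weight at least $p^r-1$. Let $\Sigma_0$ be the forgetful functor to vector spaces. For $0\leq r\leq n$ put
\[
U_r=\Sigma_r(E),\qquad W_r=\Sigma_r(\Sym^2E).
\]
Then $U_r$ inherits a nondegenerate skew-symmetric form, $U_r\otimes U_r\simeq\one\oplus W_r$, and $\Lambda^2W_r\simeq W_r$. The object $W_r$ is zero only for $(p,r)=(3,1)$.

The first three of the following properties are proved in \cite[\S 4]{BEO}. For the last one, see \cite{Ostrik}.

\begin{properties}\label{properties}
\leavevmode
\begin{enumerate}
\item The simple objects of $\Ver_{p^n}$ are, without repetitions,
\[
L(a)=\Sigma_1(\Sym^{a_1}E)\otimes\cdots\otimes\Sigma_n(\Sym^{a_n}E),
\]
where $0\leq a_1\leq p-2$ and $0\leq a_r\leq p-1$ for $r\geq 2$.
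\item $\FPdim U_r=2\cos(\pi/p^r)$ for $r\geq 1$.
\item If $\Ext^1\bigl(L(a),L(b)\bigr)\neq 0$, then there is an index $r<n$ such that $|a_r-b_r|=1$, $a_{r+1}+b_{r+1}=p-2$, and $a_i=b_i$ for $i\neq r,r+1$. In particular, simple objects have no self-extensions.
\item Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The functor $\Sigma_1$ is the restriction to $\langle u\rangle\simeq\mathsf{C}_p$, followed by the semisimplification functor $\Repp\rightarrow\Ver_p$.
\end{enumerate}
\end{properties}

Each $L(a)$ has a nondegenerate bilinear form, unique up to scalars. It is symmetric if $\sum a_r$ is even and skew-symmetric otherwise, and $L(a)$ will accordingly be called \emph{orthogonal} or \emph{symplectic}.

\subsection{The rank of an object}

Write $q_r=\exp(\pi\sqrt{-1}/p^r)$. The \emph{weights} of $L(a)$ are the complex numbers
\[
q_1^{k_1}\cdots q_n^{k_n},\qquad k_r\in\{a_r,a_r-2,\ldots,-a_r\}.
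\]
The weights of an object $X$ are those of its composition factors, counted with multiplicity. Their number is the \emph{rank} $\rk X$. Thus $\rk L(a)=\prod(a_r+1)$, and the categorical dimension $\dim X\in\FF$ is the class of $\rk X$ modulo $p$. As $\sum a_rp^{-r}\leq 1-p^{-1}-p^{-n}$, all weights lie in the open arc
\begin{equation}\label{eq:arc}
\{z\in\CC : |z|=1,\ |\arg z|<\pi-\pi/p\}.
\end{equation}
This arc contains no coset of the group of $p$-th roots of unity.

The symmetric group $\frS_m$ acts on $X^{\otimes m}$ through the braiding. Fix, as for Brauer characters, an embedding $\eta\mapsto\hat\eta$ of the group of roots of unity of $\FF$ in $\CC^\times$. For $g\in\frS_m$ of order prime to $p$, put
\[
\beta_X(g)=\sum_\eta\hat\eta\,\FPdim\ker\bigl(g-\eta\,\id_{X^{\otimes m}}\bigr).
\]

\begin{lemma}\label{le:brauer}
If $X$ has weights $w_1,\ldots,w_N$ and $g$ has cycle lengths $m_1,\ldots,m_k$, all prime to $p$, then $\beta_X(g)=\prod_j\bigl(w_1^{m_j}+\cdots+w_N^{m_j}\bigr)$.
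\end{lemma}

\begin{proof}
Since $\FPdim$ is multiplicative, $\beta_X(g)$ is the product of the contributions of the cycles of $g$, and $\beta_{X\otimes Y}(g)=\beta_X(g)\beta_Y(g)$. So let $g$ be an $m$-cycle.

If $X'$ is a subobject of $X$ with quotient $X''$, then $X^{\otimes m}$ has a $g$-stable filtration with graded object $(X'\oplus X'')^{\otimes m}$. The cycle $g$ permutes the mixed summands without fixing any of them, so these contribute $0$. Hence $\beta_X(g)=\beta_{X'}(g)+\beta_{X''}(g)$.

We are left with the case $X=\Sigma_r(T)$, $T=\Sym^{a_r}E$. For every tilting module $T'$ we have $\FPdim\Sigma_r(T')=\ch_{T'}(q_r)$, because both sides are ring homomorphisms on the split Grothendieck ring of $\Tilt$ and they agree on its generator $E$. The eigenspaces $T_\eta$ of $g$ in $T^{\otimes m}$ are tilting modules. A basis of weight vectors of $T$ gives a basis of $T^{\otimes m}$ permuted by $g$, and counting its fixed elements yields $\sum_\eta\hat\eta\ch_{T_\eta}(z)=\ch_T(z^m)$. Therefore $\beta_X(g)=\ch_T(q_r^m)$, as required.
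\end{proof}

Let $\alt_m=\sum_{g\in\frS_m}\mathrm{sgn}(g)g$. We say that $\alt_m$ \emph{kills} $X$ if it acts as zero on $X^{\otimes m}$. This condition is studied in \cite{CEO}. We will use Schur--Weyl duality in the following form \cite[\S 4]{DCP}: the homomorphism
\begin{equation}\label{eq:SW}
\FF\frS_m\longrightarrow\End_{\GL_d}\bigl((\FF^d)^{\otimes m}\bigr)
\end{equation}
is surjective, and its kernel is the ideal generated by $\alt_{d+1}$ (it is zero if $m\leq d$).

The largest nonzero exterior powers of the simple objects of $\Ver_{p^n}$ have recently been determined in \cite{CFNO}, where alternating powers are considered too. The next result is of the same kind, and we give a direct proof.

\begin{proposition}\label{pr:rank}
If $\alt_{d+1}$ kills an object $X$ of $\Ver_{p^n}$, then $\rk X\leq d$.
\end{proposition}

\begin{proof}
Let $R=\CC[y_m : m\geq 1,\ p\nmid m]$, with $\deg y_m=m$. For $f\in R$ and a finite family $t=(t_i)$ of complex numbers, let $f[t]$ be the value of $f$ at $y_m=\sum_it_i^m$. Let $w$ be the family of weights of $X$. We first prove that
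\begin{equation}\label{eq:relations}
\text{if $f[t]=0$ for all $t\in\CC^d$, then $f[w]=0$.}
\end{equation}

We may take $f$ homogeneous of degree $m$. For an idempotent $e\in\FF\frS_m$, let $\Phi_e$ be the Brauer character of the projective module $\FF\frS_me$, and put
\[
f_e=\frac1{m!}\sum_g\Phi_e(g^{-1})\,y_g .
\]
Here $g$ runs over the elements of order prime to $p$, and $y_g$ is the product of the $y_k$ over the cycle lengths $k$ of $g$. When $e$ runs over the primitive idempotents up to conjugacy, the $\Phi_e$ form a basis of the class functions on these elements. So $f=\sum c_ef_e$ for some $c_e\in\CC$.

A module $M$ with Brauer character $\beta$ satisfies $\dim eM=\frac1{m!}\sum_g\Phi_e(g^{-1})\beta(g)$. Applied to the weight spaces of $(\FF^d)^{\otimes m}$, this shows that $f_e[t]$ is the character of the $\GL_d$-module $e(\FF^d)^{\otimes m}$. Apply it also to $\Hom(P_L,X^{\otimes m})$, where $P_L$ is the projective cover of a simple object $L$, multiply by $\FPdim L$, and add over $L$. By Lemma \ref{le:brauer}, the outcome is
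\[
f_e[w]=\FPdim\bigl(eX^{\otimes m}\bigr).
\]
Since \eqref{eq:SW} is onto, the nonzero modules $e(\FF^d)^{\otimes m}$ are pairwise nonisomorphic indecomposable tilting modules. They have different highest weights \cite[II.E]{Jantzen}, so their characters are linearly independent. Hence $c_e\neq 0$ forces $e$ to lie in the kernel of \eqref{eq:SW}, and then $eX^{\otimes m}=0$ by hypothesis. This proves \eqref{eq:relations}.

Now let $\varepsilon\in\CC$ be a primitive $p$-th root of unity, and put
\[
G(z)=\exp\Bigl(\sum_{p\nmid m}(1-\varepsilon^m)\,y_m\frac{z^m}{m}\Bigr)\in R[[z]].
\]
Its value at a family $t$ is $P_t(\varepsilon z)/P_t(z)$, where $P_t(z)=\prod_i(1-t_iz)$. For a polynomial $H$ of degree at most $d$, the equation
\[
H(z)G(z)=H(\varepsilon z)
\]
is a homogeneous linear system over $R$ in the $d+1$ coefficients of $H$. At each $t\in\CC^d$ it has the nonzero solution $P_t$, so all its minors of size $d+1$ vanish at $t$. By \eqref{eq:relations} they vanish at $w$.

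Thus there is a nonzero $H\in\CC[z]$ of degree at most $d$ such that $H/P_w$ is invariant under $z\mapsto\varepsilon z$. The set of finite poles of $H/P_w$ is stable under multiplication by $\varepsilon$ and lies in the arc \eqref{eq:arc}, so it is empty. Then $P_w$ divides $H$, and $\rk X=\deg P_w\leq d$.
\end{proof}

\section{Hurwitz algebras in a symmetric tensor category}\label{se:hurwitz}

In this section $\frC$ is any symmetric tensor category over $\FF$.

Identities will be written with variables. They are always multilinear, and each one stands for an equality of morphisms, where the braiding is used to reorder the variables. They will be handled only through substitution, linear combination, contraction and nondegeneracy, all of which make sense in $\frC$. A morphism with source $\one$ may be substituted for several variables at once. With this convention, an object $X$ with a nondegenerate form $b$ is killed by $\alt_m$ if and only if $\det\bigl(b(x_i,y_j)\bigr)_{i,j=1}^m=0$.

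\subsection{Cross products}

A \emph{Hurwitz algebra} in $\frC$ is a unital composition algebra in the sense of \cite[\S 3.1]{DES}. That is, it is a nonzero object $\cA$ with a multiplication, a two-sided unit $1:\one\rightarrow\cA$, and a nondegenerate symmetric form such that
\begin{equation}\label{eq:mult}
\ip{xy}{zt}+\ip{zy}{xt}=2\ip xz\ip yt .
\end{equation}
Our form is one half of the polar form used in \cite{DES}. A \emph{Hurwitz subalgebra} is a unital subalgebra on which the form is nondegenerate.

Taking $x=z=1$ gives $\ip11=1$, so $\cA=\one\oplus V$ with $V=1^\perp$. We call $V$ the \emph{pure part} of $\cA$. Put $\bar x=2\ip x1 1-x$. The cases $z=1$ and $t=1$ of \eqref{eq:mult} give
\begin{equation}\label{eq:adj}
\ip{xy}{z}=\ip{y}{\bar xz}=\ip{x}{z\bar y},
\end{equation}
and then \eqref{eq:mult} and nondegeneracy give
\begin{equation}\label{eq:cliff}
\bar z(xy)+\bar x(zy)=2\ip xz y,\qquad (xy)\bar t+(xt)\bar y=2\ip yt x .
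\end{equation}
For $x,y$ in $V$ we can write $xy=-\ip xy1+x\times y$, with $x\times y$ in $V$. By \eqref{eq:adj}, the form $\varphi(x,y,z)=\ip{x\times y}{z}$ on $V$ is totally skew-symmetric. The restriction of \eqref{eq:mult} to $V$ reads
\begin{equation}\label{eq:main}
\ip{x\times y}{z\times t}+\ip{y\times z}{t\times x}
=2\ip xz\ip yt-\ip xy\ip zt-\ip xt\ip yz ,
\end{equation}
or, equivalently,
\begin{equation}\label{eq:main2}
(x\times y)\times z+x\times(y\times z)=2\ip xz y-\ip xy z-\ip yz x .
\end{equation}
The form
\[
\psi(x,y,z,t)=\ip{x\times y}{z\times t}-\ip xz\ip yt+\ip xt\ip yz
\]
is skew-symmetric in $x,y$, and by \eqref{eq:main} it changes sign under a cyclic shift of its arguments. So it is totally skew-symmetric too.

Write $\ell_x(y)=x\times y$, and let $\tr$ denote the partial trace over $V$. The next computation belongs to the calculus of Rost and Boos \cite{Rost,Boos}.

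\begin{lemma}\label{le:rost}
Let $d=\dim V\in\FF$. Then $\tr(\ell_x\ell_y)=(1-d)\ip xy$ and $(d-7)\psi=0$.
\end{lemma}

\begin{proof}
We have $\tr\ell_x=0$, since $\varphi$ is skew-symmetric and the form is symmetric. For any operator $f$, equation \eqref{eq:main2} gives
\[
\tr(\ell_x\ell_yf)=-\tr(\ell_{x\times y}f)+2\ip{x}{f(y)}-\ip xy\tr f-\ip{y}{f(x)} .
\]
With $f=\id$ we get the first assertion. With $f=\ell_z$ we then get $\tr(\ell_x\ell_y\ell_z)=(d-4)\varphi(x,y,z)$, and with $f=\ell_z\ell_t$,
\begin{multline*}
\tr(\ell_x\ell_y\ell_z\ell_t)=(7-d)\psi(x,y,z,t)\\
+(d-2)\bigl(\ip xy\ip zt+\ip xt\ip yz\bigr)+(3-d)\ip xz\ip yt .
\end{multline*}
A cyclic shift fixes the left hand side and the second line, and changes the sign of $\psi$. Hence $2(7-d)\psi=0$.
\end{proof}

\subsection{Antisymmetrizers on the pure part}

The equation $d=7$ in $\FF$ does not bound the length of $V$. It will now be replaced by a condition that does.

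\begin{proposition}\label{pr:alt}
Let $V$ be the pure part of a Hurwitz algebra in $\frC$. Then either $\alt_4$ kills $V$, or $\dim V=7$ in $\FF$ and $\alt_8$ kills $V$.
\end{proposition}

\begin{proof}
Assume first that $\psi=0$, that is, $(x\times y)\times z=\ip xzy-\ip yzx$. Expanding $(x_1\times x_2)\times(x_3\times x_4)$ in two ways gives
\begin{equation}\label{eq:cramer}
\varphi(x_1,x_2,x_3)x_4=\varphi(x_4,x_2,x_3)x_1+\varphi(x_1,x_4,x_3)x_2+\varphi(x_1,x_2,x_4)x_3 .
\end{equation}
Substitute $y_1\times y_2$ for $x_4$, pair with $y_3$, and use $\psi=0$ to obtain
\[
\varphi(x_1,x_2,x_3)\varphi(y_1,y_2,y_3)=\det\bigl(\ip{x_i}{y_j}\bigr)_{i,j=1}^3 .
\]
The expansion of $\det\bigl(\ip{x_i}{y_j}\bigr)_{i,j=1}^4$ along its last column now vanishes by \eqref{eq:cramer}. So $\alt_4$ kills $V$.

Assume now that $\psi\neq 0$, so that $\dim V=7$ by Lemma \ref{le:rost}. We will transfer an identity from the complex octonions to $\cA$.

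A \emph{diagram} is a finite graph with some numbered univalent vertices (\emph{legs}), whose other vertices (\emph{nodes}) are trivalent and have their half-edges cyclically ordered. Loops, multiple edges and circles without vertices are allowed. Placing $\varphi$ at the nodes and contracting along the edges, a diagram with $m$ legs gives a morphism $V^{\otimes m}\rightarrow\one$. Let $D_m$ be the $\ZZ[\frac12]$-module generated by these diagrams, subject to three local relations: a circle equals $7$, reversing the order at a node changes the sign, and \eqref{eq:main} holds. There are evaluation maps
\[
D_m\longrightarrow\Hom_\frC(V^{\otimes m},\one),\qquad
D_m\longrightarrow\Hom_\CC\bigl((\CC^7)^{\otimes m},\CC\bigr),
\]
where $\CC^7$ is the pure part of the complex octonions.

A diagram is \emph{planar} if it is drawn in a disc without crossings, with its legs in order on the boundary and its nodes oriented counterclockwise. It is \emph{non-elliptic} if, in addition, every component has a leg and every inner face has at least six sides. Kuperberg proved that the non-elliptic diagrams give a basis of the $G_2$-invariant $m$-linear forms on $\CC^7$ \cite[\S\S 5--6]{Kup}. Let us check that they span $D_m$, so that no denominators other than powers of $2$ are needed. The first step is the reduction used in \cite{Boos,Westbury}.

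\smallskip
(i) \emph{Forests span $D_m$.} An edge between two different nodes splits the four adjacent half-edges into two pairs. By \eqref{eq:main}, this splitting may be changed to either of the other two, up to sign and modulo diagrams with fewer nodes. Call this move a flip. A cycle of length at least $2$ can be shortened by a flip, and a diagram with a loop equals its negative, so it is zero. The claim follows by induction on the number of nodes. In particular, $D_0$ is spanned by the empty diagram, and $D_1=0$.

\smallskip
(ii) \emph{For $2\leq k\leq 5$, planar forests span $D_k$.} Flips turn any tree into a planar one, up to sign and modulo disconnected forests. A disconnected forest with at most five legs consists of two edges, or of an edge and a tripod, and it can be drawn with at most one crossing. Solving \eqref{eq:main} for $\ip xz\ip yt$ removes the crossing and leaves planar forests. Note that a forest with $k$ legs has at most $k-2$ nodes.

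\smallskip
(iii) \emph{Non-elliptic diagrams span $D_m$.} Crossings can be removed as in (ii), so planar diagrams span $D_m$. By (i), a component without legs is a scalar, and a diagram is zero if one of its edges cuts off a part without legs. We may thus assume that every inner face is bounded by a cycle of length at least $2$. If such a cycle has length $k\leq 5$, a neighborhood of the face is a diagram with $k$ legs and $k$ nodes. By (ii), it is a combination of planar diagrams with fewer nodes. Induction on the number of nodes finishes the argument.

\smallskip
By (iii) and Kuperberg's theorem, the complex evaluation map is injective. The element $\det\bigl(\ip{x_i}{y_j}\bigr)_{i,j=1}^8$ of $D_{16}$ vanishes on $\CC^7$. Hence it is zero in $D_{16}$, and it vanishes on $V$.
\end{proof}

\subsection{Peirce decomposition and doubling}

Let $\cB$ be a Hurwitz subalgebra of $\cA$, and let $M=\cB^\perp\subseteq V$. By \eqref{eq:adj}, both $\cB M$ and $M\cB$ lie in $M$. For $b$ in $\cB$ and $m$ in $M$, write $b*m=mb$.

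\begin{lemma}\label{le:module}
The operation $*$ satisfies
\[
bm=\bar b*m,\qquad (ab)*m=a*(b*m),\qquad \ip{b*m}{m'}=\ip{m}{\bar b*m'},
\]
and
\begin{equation}\label{eq:move}
\varphi(b*m_1,m_2,m_3)=\varphi(m_1,b*m_2,m_3)=\varphi(m_1,m_2,b*m_3).
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:cliff} gives $m(ay)=\bar a(my)$ for $a$ in $\cB$ and $y$ in $\cA$. With $y=1$ we get $ma=\bar am$, and with $y=b$ we get $m(ab)=\bar a(mb)=(mb)a$. The third formula is a case of \eqref{eq:adj}. Finally,
\[
\ip{m_1(\bar bm_2)}{m_3}=\ip{b(m_1m_2)}{m_3}=\ip{m_1m_2}{\bar bm_3}.
\]
This is the second equality in \eqref{eq:move}, and the first one follows by skew-symmetry.
\end{proof}

\begin{lemma}\label{le:peirce}
Assume that $V$ has a nondegenerate subobject isomorphic to $\one$, given by $h:\one\rightarrow V$ with $\ip hh=-1$. Then $V=\FF h\oplus Z_+\oplus Z_-$, where $Z_\pm$ is orthogonal to $h$ and $hz=\pm z$ on $Z_\pm$. The subobjects $Z_+$ and $Z_-$ are totally isotropic and dual to each other, and $\varphi$ vanishes on $Z_+\otimes Z_-\otimes Z_\pm$. Moreover, $Z_\pm\times Z_\pm\subseteq Z_\mp$, and
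\begin{equation}\label{eq:peirce}
\ip{x\times y}{z\times t}=2\bigl(\ip xz\ip yt-\ip xt\ip yz\bigr)
\end{equation}
for $x,y$ in $Z_+$ and $z,t$ in $Z_-$.
\end{lemma}

\begin{proof}
We have $h^2=1$, so Lemma \ref{le:module} applies to $\cB=\FF1\oplus\FF h$. Left multiplication by $h$ is a skew-adjoint involution of $M$. Its eigenobjects $Z_\pm$ are therefore totally isotropic and dual to each other, and the vanishing of $\varphi$ follows from \eqref{eq:move}. Since $\varphi(m,m',h)=\ip{hm}{m'}$, we obtain $Z_\pm\times Z_\pm\subseteq Z_\mp$, and $y\times z=-\ip yzh$ for $y$ in $Z_+$ and $z$ in $Z_-$. Substituting in \eqref{eq:main} gives \eqref{eq:peirce}.
\end{proof}

The usual doubling process starts from a nonisotropic vector in $M$, but $\Hom(\one,M)$ may be zero. The following form of the process needs no such vector.

\begin{recipe}\label{recipe}
Let $(X,\omega)$ and $(Y,\omega')$ be objects with nondegenerate skew-symmetric forms, with $X\neq 0$. Put
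\[
\cQ(X)=X\otimes X,\qquad \cO(X,Y)=(X\otimes X)\oplus(X\otimes Y).
\]
Multiply according to the rules
\begin{align*}
(x_1\otimes x_2)(x_3\otimes x_4)&=\omega(x_2,x_3)\,x_1\otimes x_4,\\
(x\otimes y)(x_1\otimes x_2)&=\omega(x_2,x)\,x_1\otimes y,\\
(x_1\otimes x_2)(x\otimes y)&=-\omega(x_1,x)\,x_2\otimes y,\\
(x\otimes y)(x'\otimes y')&=\omega'(y',y)\,x'\otimes x .
\end{align*}
Declare the two summands orthogonal, and set
\begin{align*}
\ip{x_1\otimes x_2}{x_3\otimes x_4}&=\tfrac12\omega(x_1,x_3)\omega(x_2,x_4),\\
\ip{x\otimes y}{x'\otimes y'}&=\tfrac12\omega(x,x')\omega'(y,y').
\end{align*}
\end{recipe}

Thus $\cQ(X)$ is the internal endomorphism algebra of $X$, where $x_1\otimes x_2$ acts as $x\mapsto\omega(x_2,x)x_1$. For $X=\FF^2$ it is the split quaternion algebra $M_2(\FF)$. The next result should be compared with the description of the ordinary alternative algebras containing $M_2(\FF)$ in \cite{LS}, where Pl\"ucker relations appear too.

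\begin{proposition}\label{pr:double}
Let $X$ be either a simple object or $\FF^2$. Assume that $\cQ(X)$ is a noncommutative Hurwitz subalgebra of a Hurwitz algebra $\cA$. Then $\cA\simeq\cO(X,Y)$ for some $(Y,\omega')$, possibly zero, that satisfies
\begin{equation}\label{eq:plucker}
\omega'(y,y')y''+\omega'(y',y'')y+\omega'(y'',y)y'=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cB=\cQ(X)$ and $M=\cB^\perp$. By \eqref{eq:adj}, conjugation on $\cB$ is $x_1\otimes x_2\mapsto-x_2\otimes x_1$, which is the adjoint relative to $\omega$.

The functor $Y\mapsto X\otimes Y$ is an equivalence from $\frC$ to the category of left modules over the internal endomorphism algebra of $X$ (see \cite[\S 7.10]{EGNO}). Hence $(M,*)\simeq X\otimes Y$ for some $Y$, and Lemma \ref{le:module} gives the second and third rules in Recipe \ref{recipe}. Identify $X^*$ with $X$ through $\omega$. By the same lemma, the form on $M$ is an isomorphism of modules $X\otimes Y\rightarrow X\otimes Y^*$, so it comes from an isomorphism $Y\rightarrow Y^*$. It therefore has the shape given in the recipe, for a nondegenerate form $\omega'$. This form is skew-symmetric, because $\omega$ is skew-symmetric and the form on $M$ is symmetric.

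Next we show that $MM\subseteq\cB$. Repeated use of \eqref{eq:move} gives
\begin{align*}
\varphi\bigl(a*(b*m_1),m_2,m_3\bigr)&=\varphi(m_1,a*m_2,b*m_3)\\
&=\varphi(a*m_1,m_2,b*m_3)=\varphi\bigl(b*(a*m_1),m_2,m_3\bigr).
\end{align*}
The morphism $\cB\otimes\cB\otimes X\rightarrow X$ given by the action of $ab-ba$ is nonzero, as $\cB$ is not commutative. It is then an epimorphism if $X$ is simple, and it clearly is one if $X=\FF^2$. Tensoring with $Y$, we conclude that $\varphi$ vanishes on $M^{\otimes3}$, so $MM\subseteq\cB$. The equation $\ip{mm'}{b}=-\ip{m'}{mb}$ from \eqref{eq:adj} now gives the fourth rule.

Finally, \eqref{eq:cliff} gives $(mm')m''+(mm'')m'+2\ip{m'}{m''}m=0$. For $m=x\otimes y$, $m'=x'\otimes y'$ and $m''=x''\otimes y''$, this becomes
\[
\omega(x',x'')x\otimes\bigl(\omega'(y,y')y''+\omega'(y'',y)y'+\omega'(y',y'')y\bigr)=0 .
\]
The first tensor factor is a nonzero morphism, so \eqref{eq:plucker} holds.
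\end{proof}

\section{From octonions to Hurwitz algebras in \texorpdfstring{$\Ver_{p^n}$}{Ver}}\label{se:class}

The algebras announced in the Introduction will be constructed first. Then it will be shown that there are no others.

\subsection{The examples}\label{ss:examples}

The axioms of a Hurwitz algebra are preserved by linear symmetric monoidal functors. Proposition \ref{pr:double}, applied to vector spaces, shows that the split Cayley algebra is $\cO(E,E)$. The group $\SL_2\times\SL_2$ acts on it by automorphisms, one factor on each argument.

The rule $T\boxtimes T'\mapsto\Sigma_r(T)\otimes\Sigma_s(T')$ defines a linear symmetric monoidal functor on the direct sums of external tensor products of tilting modules, because the morphism spaces between such products are the tensor products of those in $\Tilt$. Therefore
\[
\cQ_r=\cQ(U_r),\qquad\cO_{r,s}=\cO(U_r,U_s)\qquad(0\leq r,s\leq n)
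\]
are Hurwitz algebras in $\Ver_{p^n}$. Their pure parts are $W_r$ and $W_r\oplus(U_r\otimes U_s)$. The cross product of $\cQ(E)$ is an isomorphism $\Lambda^2\Sym^2E\rightarrow\Sym^2E$, so $\cQ_r$ is noncommutative whenever $W_r\neq0$.

If $p\geq7$, the automorphism group $G_2$ of the split Cayley algebra receives a principal homomorphism from $\SL_2$, since its Coxeter number is $6$ (see \cite[\S 2]{Serre}). The pure part then has highest weight $6$, so it is the simple tilting module $\Sym^6E$. Applying $\Sigma_r$ we obtain Hurwitz algebras
\[
\cP_r=\one\oplus\Sigma_r(\Sym^6E)\qquad(1\leq r\leq n).
\]

\subsection{Restrictions on the pure part}

From now on, $\cA$ is a Hurwitz algebra in $\Ver_{p^n}$ with pure part $V$. By Propositions \ref{pr:rank} and \ref{pr:alt}, either $\rk V\leq3$, or $\rk V\leq 7$ and $\rk V\equiv7\pmod p$. Hence
\begin{equation}\label{eq:ranks}
\rk V\in\{0,1,2,3,7\},\qquad\text{or}\qquad p=3\ \text{and}\ \rk V=4 .
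\end{equation}

\begin{lemma}\label{le:semisimple}
Each symplectic simple object has even multiplicity in $V$, and $V$ is a semisimple object.
\end{lemma}

\begin{proof}
The first assertion holds for any object with a nondegenerate symmetric form, by induction on its length. Indeed, let $L$ be a simple subobject. If $L$ is nondegenerate, then it is orthogonal and it splits off. Otherwise $L\subseteq L^\perp$, and the nondegenerate object $L^\perp/L$ has the same composition factors as the given one, except for two copies of $L$.

Let $V'$ be a maximal nondegenerate semisimple subobject of $V$, and suppose that its orthogonal complement $V''$ is not zero. By maximality, the socle $I$ of $V''$ is totally isotropic. Taking orthogonals in $V''$, we have $I\subseteq I^\perp$ and $V''/I^\perp\simeq I^*\simeq I$. So the multiplicity of a simple object in $V''$ is at least twice its multiplicity in $I$.

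Choose $I\subset N\subseteq V''$ with $L'=N/I$ simple. This extension does not split, so $\Ext^1(L',L)\neq0$ for some simple $L\subseteq I$. Then $L'\not\simeq L$, and
\begin{equation}\label{eq:seven}
2\rk L+\rk L'\leq\rk V''\leq7 .
\end{equation}
By Properties \ref{properties}(3), the ranks of $L$ and $L'$ are, in some order,
\[
cij\quad\text{and}\quad c(i+1)(p-j),
\]
for integers $c,i\geq1$ and $1\leq j\leq p-1$. Depending on the order, the left hand side of \eqref{eq:seven} is at least $2j+2(p-j)=2p$ or at least $j+4(p-j)\geq p+3$. Hence $p=3$, and then \eqref{eq:seven} leaves only the values $(2,2)$ and $(1,4)$ for $(\rk L,\rk L')$.

In the first case, $L$ and $L'$ are different symplectic objects. Both occur at least twice, which gives $\rk V\geq8$, a contradiction.

In the second case, $\rk V=7$ by \eqref{eq:ranks}, and the composition factors of $V$ are $\one,\one,\one,L'$. Thus $V'$ is $0$ or $\one$. If it were $\one$, Lemma \ref{le:peirce} and the self-duality of $L'$ would make the multiplicity of $L'$ even. So $V=V''$ and $I\simeq\one$. Now $V/N$ has two trivial composition factors, and $\Ext^1(\one,\one)=0$, so $V/N\simeq\one\oplus\one$. As $V$ is self-dual, its socle $I$ contains $\one\oplus\one$, again a contradiction.
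\end{proof}

The next lemma identifies the objects $Y$ in Proposition \ref{pr:double}. It is close to the classification of the categories generated by an object with invertible exterior square in \cite{BEO}.

\begin{lemma}\label{le:planes}
Let $Y\neq0$ be an object of $\Ver_{p^n}$ with a nondegenerate skew-symmetric form $\omega'$ satisfying \eqref{eq:plucker}. Then $Y$ is isometric to $U_s$ for some $0\leq s\leq n$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:plucker} gives
\[
\omega'(y_1,z_1)\omega'(y_2,z_2)-\omega'(y_1,z_2)\omega'(y_2,z_1)=\omega'(y_1,y_2)\omega'(z_1,z_2).
\]
Expanding $\det\bigl(\omega'(y_i,z_j)\bigr)_{i,j=1}^3$ along its last column and using \eqref{eq:plucker} again, we see that $\alt_3$ kills $Y$. So $\rk Y\leq2$ by Proposition \ref{pr:rank}. The object $\one$ has no nonzero skew-symmetric form and no self-extensions. Hence $Y$ is either $\one\oplus\one=U_0$, or a simple object of rank $2$, that is, some $U_s$ with $s\geq1$. In both cases the form is unique up to a scalar, and scalars have square roots in $\FF$.
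\end{proof}

\begin{lemma}\label{le:unique}
Assume that $V\simeq\Sigma_r(\Sym^aE)\neq0$ with $r\geq1$, where either $a=2$, or $a=6$ and $p\geq7$. Then $\Hom(V^{\otimes3},\one)$ is one-dimensional, and $\cA$ is isomorphic to $\cQ_r$ if $a=2$, and to $\cP_r$ if $a=6$.
\end{lemma}

\begin{proof}
The dimension of the space of invariants of a tilting module is computed from its character as in characteristic $0$. For $(\Sym^aE)^{\otimes3}$ it is $1$, by the Clebsch--Gordan formula. As $\Sigma_r$ is full, $\dim\Hom(V^{\otimes3},\one)\leq1$.

Since $V$ is simple, we may identify it isometrically with the pure part of $\cQ_r$ or $\cP_r$. By Lemma \ref{le:rost}, both cross products on $V$ satisfy $\tr(\ell_x\ell_y)=-a\ip xy\neq0$. So both are nonzero, and they differ by a scalar $\lambda$ with $\lambda^2=1$. Then $\id_\one\oplus\lambda\,\id_V$ is an isomorphism between the two algebras.
\end{proof}

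\subsection{The classification}

\begin{theorem}\label{th:main}
Let $p$ be an odd prime and let $n\geq1$. Up to isomorphism, the Hurwitz algebras in $\Ver_{p^n}$ are
\[
\FF,\qquad\FF\times\FF,\qquad\cQ_r\ \ (0\leq r\leq n),\qquad\cO_{r,s}\ \ (0\leq r,s\leq n),
\]
together with $\cP_r$ $(1\leq r\leq n)$ if $p\geq7$. The only isomorphisms among them are
\[
\cQ_1\simeq\FF\ \text{ and }\ \cO_{1,1}\simeq\FF\times\FF\ \text{ for $p=3$},\qquad
\cP_1\simeq\FF\ \text{ for $p=7$}.
\]
Two Hurwitz algebras are isomorphic if and only if their underlying objects are. The number of isomorphism classes is as follows:
\[
\begin{array}{c|c|c|c}
p=3&p=5&p=7&p\geq11\\ \hline
(n+1)(n+2)&n^2+3n+4&(n+1)(n+3)&(n+2)^2
\end{array}
\]
\end{theorem}

\begin{proof}
Proposition \ref{pr:double} and Lemma \ref{le:planes} give the following reduction:
\begin{itemize}
\item[$(\ast)$] If $\cA$ has a Hurwitz subalgebra isomorphic to $\cQ_r$, with $W_r\neq0$, then $\cA$ is isomorphic to $\cQ_r$ or to some $\cO_{r,s}$.
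\end{itemize}
By Lemma \ref{le:semisimple}, $V$ is semisimple. As simple objects are self-dual, its isotypic components are nondegenerate and mutually orthogonal.

\smallskip
\noindent\emph{Case 1: $\one$ is a summand of $V$.} Then Lemma \ref{le:peirce} applies, and $\rk V=1+2\rk Z_+$. If $Z_+=0$, then $\cA\simeq\FF\times\FF$. If $\one$ is a summand of $Z_+$, the trivial isotypic component of $\cA$ is an ordinary Hurwitz algebra of dimension at least $4$. It contains $M_2(\FF)=\cQ_0$, and $(\ast)$ applies.

Otherwise, \eqref{eq:ranks} forces $Z_+$ to be simple of rank $3$, so $Z_\pm\simeq W_r\neq 0$ with $r\geq1$. Let $\ip{\cdot}{\cdot}_0$ and $\varphi_0$ be the forms on the pure part $W_r$ of $\cQ_r$. Choose isomorphisms $i_\pm:W_r\rightarrow Z_\pm$ with $\ip{i_+x}{i_-y}=\frac12\ip xy_0$. By Lemma \ref{le:unique} there are scalars $\alpha_\pm$ such that
\[
\varphi(i_\pm x,i_\pm y,i_\pm z)=\alpha_\pm\varphi_0(x,y,z).
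\]
The right hand side of \eqref{eq:peirce} is nonzero, because $\Lambda^2W_r\neq0$. Since $Z_\pm\times Z_\pm\subseteq Z_\mp$, both $\alpha_+$ and $\alpha_-$ are nonzero. Replacing $i_\pm$ by $\lambda^{\pm1}i_\pm$, where $\lambda^6=\alpha_-/\alpha_+$, we may assume that $\alpha_+=\alpha_-$.

Put $i=i_++i_-$ and $j=i_+-i_-$. Then $V$ is the orthogonal sum of $\FF h$, $i(W_r)$ and $j(W_r)$, and
\[
\varphi(ix,iy,jz)=(\alpha_+-\alpha_-)\varphi_0(x,y,z)=0,\qquad
\varphi(ix,iy,h)=\ip{jx}{iy}=0 .
\]
Hence $\one\oplus i(W_r)$ is a Hurwitz subalgebra. It is isomorphic to $\cQ_r$ by Lemma \ref{le:unique}, and $(\ast)$ applies.

\smallskip
\noindent\emph{Case 2: $\one$ is not a summand of $V$.} If $V=0$, then $\cA=\FF$, so assume that $V\neq0$. Symplectic simple summands occur with even multiplicity, so they have rank at most $3$. They are thus among the $U_r$, and $U_r\oplus U_r=U_r\otimes U_0$. Listing the orthogonal simple objects of rank at most $7$, we see that $V$ is a direct sum of nonzero objects of the forms
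\[
W_r,\qquad U_r\otimes U_s,\qquad\Sigma_r(\Sym^4E),\qquad\Sigma_r(\Sym^6E),
\]
with $r\geq1$ and $r>s\geq0$. Their ranks are $3$, $4$, $5$ and $7$, and the last one occurs only if $p\geq7$. By \eqref{eq:ranks}, there are three possibilities.

\begin{enumerate}
\item $V$ is simple of rank $3$ or $7$. Then $\cA$ is some $\cQ_r$ or $\cP_r$, by Lemma \ref{le:unique}.

\smallskip
\item $V\simeq W_t\oplus(U_r\otimes U_s)$, with $W_t$ simple. Here $W_t$ is an isotypic component of $V$. The cross product on $W_t\otimes W_t$ factors through $\Lambda^2W_t\simeq W_t$, so it takes values in $W_t$. Thus $\one\oplus W_t$ is a Hurwitz subalgebra. It is isomorphic to $\cQ_t$ by Lemma \ref{le:unique}, and $(\ast)$ applies.

\smallskip
\item $p=3$ and $V\simeq U_r\otimes U_s$. The object $V\otimes V\simeq(\one\oplus W_r)\otimes(\one\oplus W_s)$ has no composition factor in common with $V$, so the cross product is zero. As $2=-1$, equation \eqref{eq:main2} becomes
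\[
\ip xyz+\ip yzx+\ip zxy=0 .
\]
The object $U_1$ is the odd line of $\Ver_3\simeq\sVec$, so cyclic permutations act trivially on $U_1^{\otimes3}$. Hence the product form on $U_1\otimes V$, which is skew-symmetric and nondegenerate, satisfies \eqref{eq:plucker}. By Lemma \ref{le:planes}, $U_1\otimes V$ is isometric to some $U_t$. Tensoring again with $U_1$ and rescaling, we find that $V$ is isometric to the pure part $U_1\otimes U_t$ of $\cO_{1,t}$. The cross product of $\cO_{1,t}$ is zero as well, since by Recipe \ref{recipe} it takes values in $W_1=0$. Therefore $\cA\simeq\cO_{1,t}$.
\end{enumerate}

\smallskip
This proves that the list is complete. The pure parts of $\FF$, $\FF\times\FF$, $\cQ_0$ and $\cO_{0,0}$ are sums of $0$, $1$, $3$ and $7$ copies of $\one$. For $r,s\geq1$ with $r\neq s$, the other pure parts are:
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\cQ_r&W_r&\cO_{r,r}&\one\oplus W_r^{\oplus2}\\[2pt]
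\cO_{0,s}&\one^{\oplus3}\oplus U_s^{\oplus2}&\cO_{r,s}&W_r\oplus(U_r\otimes U_s)\\[2pt]
\cO_{r,0}&W_r\oplus U_r^{\oplus2}&\cP_r&\Sigma_r(\Sym^6E)
\end{array}
\]
Each of $U_r$, $W_r$, $U_r\otimes U_s$ and $\Sigma_r(\Sym^6E)$ is simple, except that $W_1=0$ for $p=3$ and $\Sigma_1(\Sym^6E)=0$ for $p=7$. By Properties \ref{properties}(1), the pure parts are pairwise nonisomorphic, apart from the three cases in the statement. In those cases the pure part is $0$ or $\one$, so the algebra is $\FF$ or $\FF\times\FF$. The last two assertions follow.
\end{proof}

\section{Semisimplification and the \texorpdfstring{$1,2,4,8$}{1,2,4,8} theorem}\label{se:cons}

This final section returns to the construction in \cite{DES}, and then draws some conclusions for other symmetric tensor categories.

\subsection{Semisimplification of Hurwitz algebras}

An ordinary Hurwitz algebra with an automorphism $\sigma$ such that $\sigma^p=\id$ is a Hurwitz algebra in $\Repp$. Its image in $\Ver_p$ is its semisimplification.

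\begin{corollary}\label{co:ss}
For every odd prime $p$, each Hurwitz algebra in $\Ver_p$ is the semisimplification of an ordinary Hurwitz algebra with an automorphism $\sigma$ such that $\sigma^p=\id$. There are six isomorphism classes for $p=3$, eight for $p=5$ or $7$, and nine for $p\geq11$.
\end{corollary}

\begin{proof}
Use Theorem \ref{th:main} with $n=1$, and Properties \ref{properties}(4). For $\FF$ and $\FF\times\FF$, take $\sigma=\id$. For $r,s\in\{0,1\}$, the algebra $\cQ_r$ comes from the action of $u^r$ on $\cQ(E)$, and $\cO_{r,s}$ comes from the action of $(u^r,u^s)$ on $\cO(E,E)$. The algebra $\cP_1$ comes from the image of $u$ under the principal homomorphism.
\end{proof}

The nontrivial automorphisms used here have the following Jordan blocks on the pure part. The last row gives the outcome in characteristic $3$, where the three Cayley columns agree with the results of \cite[\S 3.3]{DES}.
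\[
\begin{array}{c|ccccc}
&\cQ_1&\cO_{0,1}&\cO_{1,0}&\cO_{1,1}&\cP_1\\ \hline
\text{block sizes}&3&2,2,1,1,1&3,2,2&3,3,1&7\\
p=3&\FF&B(4,2)&B(1,2)&\FF\times\FF&\text{not defined}
\end{array}
\]

\subsection{Other symmetric tensor categories}

The main theorem of \cite{CEO} states that a symmetric tensor category admits a symmetric tensor functor to $\Ver_p$ if and only if it is Frobenius exact and of moderate growth. Semisimple categories are Frobenius exact. For Hurwitz algebras, the growth condition holds automatically.

\begin{corollary}\label{co:growth}
Let $\cA$ be a Hurwitz algebra in a symmetric tensor category $\frC$ over $\FF$. Then $\cA^{\otimes k}$ has length at most $8^k$ for all $k$. If $\frC$ is Frobenius exact, the tensor subcategory generated by $\cA$ has a symmetric tensor functor to $\Ver_p$, and this functor takes $\cA$ to one of the algebras in Corollary \ref{co:ss}.
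\end{corollary}

\begin{proof}
We argue as in \cite[\S 4]{CEO}. An object killed by $\alt_m$ has length less than $m$. Indeed, $\alt_m$ also kills the direct sum of its composition factors, and it does not kill a direct sum of $m$ nonzero objects.

By Proposition \ref{pr:alt}, $\alt_8$ kills $V$. The antisymmetrizer of $7^k+1$ blocks of $k$ letters lies in the kernel of \eqref{eq:SW} for $d=7$, and hence in the ideal generated by $\alt_8$. So $\alt_{7^k+1}$ kills $V^{\otimes k}$, and this object has length at most $7^k$. The binomial formula gives the bound for $\cA=\one\oplus V$. Thus $\cA$ generates a subcategory of moderate growth, and the theorem quoted above gives the rest.
\end{proof}

Put $\delta_0=2$ and $\delta_r=2\cos(\pi/p^r)$ for $r\geq1$.

\begin{corollary}\label{co:FP}
Let $\frC$ be a finite symmetric tensor category with a symmetric tensor functor to some $\Ver_{p^n}$. The Frobenius--Perron dimension of a Hurwitz algebra in $\frC$ is one of the numbers
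\[
1,\qquad2,\qquad\delta_r^2,\qquad\delta_r(\delta_r+\delta_s)\qquad(0\leq r,s\leq n),
\]
or, if $p\geq7$, one of the numbers
\[
1+\frac{\sin(7\pi/p^r)}{\sin(\pi/p^r)}\qquad(1\leq r\leq n).
\]
All these values occur for $\frC=\Ver_{p^n}$.
\end{corollary}

\begin{proof}
Tensor functors between finite tensor categories preserve Frobenius--Perron dimensions \cite[\S 4.5]{EGNO}. So it suffices to evaluate these on the list in Theorem \ref{th:main}, using $\FPdim\Sigma_r(T)=\ch_T(q_r)$ for $r\geq1$.
\end{proof}

\begin{remark}
The preprints \cite{CF,OAI} show that every finite symmetric tensor category over $\FF$ has a symmetric tensor functor to some $\Ver_{p^n}$. With this result, which is not used elsewhere in this paper, Corollary \ref{co:FP} applies to all finite symmetric tensor categories of odd characteristic. The choice $r=s=0$ gives Hurwitz's numbers $1,2,4,8$. For $p=3$ we have $\delta_1=1$, and the dimensions of $B(1,2)$ and $B(4,2)$ appear as $\delta_1(\delta_1+\delta_0)=3$ and $\delta_0(\delta_0+\delta_1)=6$.
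\end{remark}

\end{document}
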